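\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}

\title{Analysis of a Time Parallel Wave-Ray Algorithm for\\ DG-Discretizations of the Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a time parallel two-grid algorithm for the wave equation, discretized by a DG method of any degree in time and by conforming finite elements in space. The domain is periodic and of any dimension, and the coefficients vary in space and time. The meshes may be unstructured, locally refined and different in every time step. The algorithm combines a damped block Jacobi smoother with a coarse problem made of independent scalar equations along rays. We prove that it contracts at a rate independent of the time step $\tau$ and of the meshes, under a resolution condition which reads $h\lesssim\tau$ when the degree in space exceeds the degree in time. The space-time system can therefore be solved with nearly linear work in polylogarithmic parallel time, including the setup and all spatial solves.
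\end{abstract}

\noindent\textbf{Key words.} Time parallel methods, wave equation, DG-discretizations, wave packets

\noindent\textbf{AMS subject classifications.} 65M55, 65M60, 65Y05, 35L05

\section{Introduction}

A time parallel solver should remove the sequential loop over the time steps without substantially increasing the total work. For parabolic problems this is possible. After the multigrid methods of Hackbusch \cite{Ha} and of Horton and Vandewalle \cite{HV}, Gander and Neum\"uller showed in \cite{GN1} that damped block Jacobi is a good smoother in time for discontinuous Galerkin (DG) schemes of any degree. They analyzed the two-grid cycle for $\partial_tu+u=f$ with Fourier modes, and built on it a space-time multigrid method for the heat equation \cite{GN2}. Parabolic solvers with proved uniform rates and logarithmic parallel complexity are given in \cite{NS,VW}.

Obtaining the same for waves is a central problem of the field, see the survey \cite{GWZ}. Waves carry fine information over long times, and the phase errors of standard coarse grids ruin the convergence of parareal and time multigrid \cite{GV,Ru}. Space-time multigrid for the wave equation is studied experimentally in \cite{MM}. Diagonalization in time \cite{PD} converges quickly for waves, but it relies on a fixed spatial operator and leaves one problem of Helmholtz type per time step. The closest work to ours is that of De Sterck, Falgout and Krzysik \cite{DFK}. Following an idea of Yavneh \cite{Ya}, they use for advection a semi-Lagrangian coarse operator with a dissipative correction. Mesh independent rates were then observed for hyperbolic systems in one space dimension \cite{KDFS}. We know of no published method that provably solves a finite element discretization of the wave equation, on unstructured meshes with $h\approx\tau$, with nearly linear work in polylogarithmic time.

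We give such a method here. On $\Omega=\R^d/(2\pi\mathbb Z)^d$ and for fixed $T>0$ we consider
\begin{equation}\label{model}
\begin{aligned}
\partial_t^2u-\operatorname{div}(a\nabla u)+b_0\partial_tu+b_1\cdot\nabla u+b_2u&=f&&\text{in }\Omega\times(0,T),\\
(u,\partial_tu)(0)&=w_0.
\end{aligned}
\end{equation}
The coefficients $b_i$ are bounded. The real matrix $a$ is symmetric, uniformly positive definite and in $W^{\max(2,p+1),\infty}(\Omega\times(0,T))$, where $p\ge0$ is the degree in time. Caustics and trapped rays are allowed, and the solution need not be smooth.

On an unstructured mesh there is no dispersion relation that a coarse operator could match, and we do not try to match one. We show instead that the DG scheme damps every wave at least as strongly as the mesh perturbs it, up to a constant. The \emph{continuous} equation with a somewhat larger damping is then a uniform preconditioner, whatever the meshes are. This equation in turn decouples along rays into scalar problems of the type studied in \cite{GN1}.

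Several ingredients are classical. The balance between dissipation and accuracy is that of Kreiss \cite{Kr}, and a related balance governs two-level time parallel methods \cite{So}. The preconditioner is a nonsymmetric auxiliary space method \cite{Xu}, and rays were used as a coarse level for the Helmholtz equation by Brandt and Livshits \cite{BL}. Our wave packet estimates adapt the constructions of C\'ordoba and Fefferman \cite{CF}, Smith \cite{Sm} and Tataru \cite{Ta}. Such packets have been used to approximate the continuous wave propagator \cite{DY,QY}; here they serve to solve a given discrete system to any accuracy.

In Section \ref{sec2} we describe the discretization and prove its dissipation and accuracy estimates. Section \ref{sec3} defines the two-grid method. Section \ref{sec4} contains its analysis, which ends with uniform convergence in Theorem \ref{main}. In Section \ref{sec5} we bound the work and the parallel time (Theorem \ref{cost}), and in Section \ref{sec6} we discuss what remains open.

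\section{Discretization}\label{sec2}

Let $\tau=T/N$, $t_n=n\tau$, $I_n=(t_{n-1},t_n)$ and $r=p+1$. We always assume that $\tau$ is sufficiently small. Unless stated otherwise, the constants $c$, $C$ and those implied by $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $d$, $p$, $T$, the bounds on the coefficients and the constant in \eqref{approx} below. All spaces are complex, and $(\cdot,\cdot)_\Omega$ is the $L^2$ product. For $w=(u,v)$ and $z=(\chi,\psi)$ in $X:=H^1(\Omega)\times L^2(\Omega)$ we set
\begin{gather*}
a_t(u,\chi):=(a(\cdot,t)\nabla u,\nabla\chi)_\Omega+(u,\chi)_\Omega,\qquad
b_tw:=b_0v+b_1\cdot\nabla u+(b_2-1)u,\\
(w,z)_n:=a_{t_n}(u,\chi)+(v,\psi)_\Omega .
\end{gather*}
Consecutive products $(\cdot,\cdot)_n$ differ by $O(\tau)$. Their norms $\|\cdot\|_n$ are uniformly equivalent, and we omit the index when it does not matter.

In step $n$ we use $X_n:=S_n\times S_n$, where $S_n\subset H^1(\Omega)$ is any finite dimensional space with
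\begin{equation}\label{approx}
\inf_{\chi\in S_n}\|u-\chi\|_{H^1}\lesssim\min\bigl\{\tau\|u\|_{H^2},\ \tau^{1/2}\|u\|_{H^1}+\tau^r\|u\|_{H^{r+1}}\bigr\}.
\end{equation}
No relation between the spaces $S_n$ and no inverse inequality is required.

\begin{remark}
Lagrange elements of degree $q\ge1$ on shape regular simplicial meshes of maximal size $h$ satisfy \eqref{approx} if
\begin{equation}\label{mesh}
h\lesssim\tau\quad\text{for }q\ge p+1,\qquad h\lesssim\tau^{1+\frac1{2q}-\frac1{2r}}\quad\text{for }q\le p .
\end{equation}
In the second case $h^q\lesssim(\tau^{1/2})^{1-q/r}(\tau^r)^{q/r}$, and one interpolates $H^{q+1}$ between $H^1$ and $H^{r+1}$.
\end{remark}

The DG method of Hughes and Hulbert \cite{HH} and Johnson \cite{Jo} reads: given $w_{n-1}\in X$, find $w=(u,v)\in\mathbb P^p(I_n;X_n)$ such that for all $z=(\chi,\psi)\in\mathbb P^p(I_n;X_n)$
\begin{equation}\label{dg}
\begin{aligned}
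&\int_{I_n}\bigl[a_t(\partial_tu-v,\chi)+(\partial_tv+b_tw,\psi)_\Omega+a_t(u,\psi)\bigr]\,dt+(w(t_{n-1}^+),z(t_{n-1}^+))_{n-1}\\
&\qquad=\int_{I_n}(f,\psi)_\Omega\,dt+(w_{n-1},z(t_{n-1}^+))_{n-1},
\end{aligned}
\end{equation}
and put $w_n:=w(t_n^-)$.

\subsection{Linear system}

Let $A_n(u,v):=(v,\operatorname{div}(a(\cdot,t_n)\nabla u)-u)$, which is skew-adjoint for $(\cdot,\cdot)_n$. Its Galerkin approximation $A_{n,h}$ on $X_n$ is given by $(A_{n,h}w,z)_n=a_{t_n}(v,\chi)-a_{t_n}(u,\psi)$. Let $Q_n$ be the $(\cdot,\cdot)_n$-orthogonal projection onto $X_n$, and $Q_n^\perp:=I-Q_n$.

The stability function $R$ of the DG scheme is the $(p,p+1)$ Pad\'e approximant of the exponential, and it is A-stable, see \cite{GN1,HW}. Thus $R(\infty)=0$, its poles have positive real part, and $R(\zeta)=e^\zeta+O(\zeta^{2r})$. The numerator of $1-|R(\ii s)|^2$ has degree $2r$ and vanishes to order $2r$ at $s=0$, so it is a multiple of $s^{2r}$. With $\mu_0(\zeta):=\min(1,|\zeta|)^r$ we obtain
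\begin{equation}\label{pade}
1-|R(\ii s)|^2\simeq\mu_0(s)^2,\qquad|R(\ii s)-e^{\ii s}|\lesssim\mu_0(s)^2\qquad\text{for }s\in\R .
\end{equation}

\begin{lemma}\label{slab}
The form on the left of \eqref{dg} is uniformly bounded and inf-sup stable in the norm
\[
\|w\|_{I_n}^2:=\frac1\tau\int_{I_n}\bigl(\|u\|_{H^1}^2+\|v\|_{L^2}^2+\tau^2\|v\|_{H^1}^2\bigr)\,dt .
\]
For $f=0$, the map $\Phi_n:w_{n-1}\mapsto w_n$ satisfies $\|\Phi_n-R(\tau A_{n,h})Q_n\|\lesssim\tau$ on $X$.
\end{lemma}
\begin{proof}
First drop $b_t$ and freeze $a$ at $t_n$ everywhere in \eqref{dg}. The solution then has $w_n=R(\tau A_{n,h})Q_nw_{n-1}$. Let $K$ and $M$ be the matrices of $\int_0^1c'\bar e\,dt+c(0)\bar e(0)$ and $\int_0^1c\bar e\,dt$ on $\mathbb P^p(0,1)$. We expand in eigenfunctions of $a_{t_n}$ on $S_n$, with eigenvalues $(s/\tau)^2$, and normalize both components according to $\|\cdot\|_{I_n}$. With $\jb s:=(1+|s|^2)^{1/2}$, the form splits into the blocks
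\[
\begin{pmatrix}K&-s\jb s^{-1}M\\ s\jb s^{-1}M&\jb s^{-2}K\end{pmatrix}.
\]
These depend continuously on $s\in[0,\infty]$, and the limit at $s=\infty$ is invertible. For finite $s$ they are invertible if $K\pm\ii sM$ are. If $(K\pm\ii sM)c=0$, testing with $c$ gives $c(0)=c(1)=0$; then $c'\pm\ii sc=0$ and so $c=0$. By compactness the blocks and their inverses are uniformly bounded.

Since $a_t-a_{t_n}=O(\tau)$ on $I_n$, the true form and right hand side differ from the frozen ones by $O(\tau)$ with respect to $\|\cdot\|_{I_n}$. A Neumann series gives both claims.
\end{proof}

The end values thus solve the block bidiagonal system
\begin{equation}\label{system}
(\cL\bm w)_n:=w_n-\Phi_nw_{n-1}=f_n,\qquad n=1,\dots,N,
\end{equation}
for $\bm w\in\mathcal X_h:=X_1\times\dots\times X_N$. Here $f_n$ is the end value produced by the source on $I_n$. We include $\Phi_1w_0$ in $f_1$, so that components with index $0$ of space-time vectors are zero.

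\subsection{General properties}

Fix a smooth nondecreasing function $\rho$ with $\rho(s)=s^r$ for $0\le s\le\frac12$ and $\rho(s)=1$ for $s\ge1$, and put
\[
\mu(\xi):=\rho(\tau\jb\xi),\qquad\nu(\xi)^2:=\tau+\mu(\xi)^2 .
\]
Applied to functions, $\mu$ and $\nu$ denote the Fourier multipliers $\mu(D)$ and $\nu(D)$, where $D=-\ii\nabla$.

\begin{definition}[Dissipation norm]
For $w\in X$ we set $\tn w_n^2:=\tau\|w\|_n^2+\|\mu w\|_n^2\simeq\|\nu w\|^2$.
\end{definition}

In the next two lemmas we fix $n$ and write $A$, $A_h$, $Q$ for $A_n$, $A_{n,h}$, $Q_n$.

\begin{lemma}\label{galerkin}
Let $0<|\zeta|\lesssim\min(1,\Re\zeta)$, $G:=(\zeta-\tau A)^{-1}$ and $G_h:=(\zeta-\tau A_h)^{-1}Q$. With $e(w):=\tn w+\tn{\tau Aw}$ we have
\[
|((G-G_h)w,z)_n|\lesssim e(Gw)\,e(G^*z)\qquad\text{for }w,z\in X.
\]
\end{lemma}
\begin{proof}
Let $I-E$ be the Ritz projection onto $S_n$ for $a_{t_n}$, applied to pairs componentwise. Splitting $u$ at the frequency $1/\tau$, and using the Aubin--Nitsche argument, we get from \eqref{approx}
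\[
\|Eu\|_{H^1}\lesssim\|\nu u\|_{H^1},\qquad\|Eu\|_{L^2}\lesssim\tau\|Eu\|_{H^1}.
\]
For $w':=Gw=(u,v)$ this gives $\|Ew'\|+\tau\|Ev\|_{H^1}\lesssim e(w')$, and likewise for $z':=G^*z=(\chi,\psi)$.

The function $w_h:=G_hw$ is the Galerkin approximation of $w'$ for the form
\[
B(w',z'):=\zeta(w',z')_n-\tau a_{t_n}(v,\chi)+\tau a_{t_n}(u,\psi)
\]
on $H^1\times H^1$. Write $w'-w_h=Ew'-\vartheta$ with $\vartheta\in X_n$. Galerkin and Ritz orthogonality give $B(\vartheta,\vartheta)=B(Ew',\vartheta)=\zeta(Ew',\vartheta)_n$. Taking real parts yields $\|\vartheta\|\lesssim\|Ew'\|$. The same orthogonalities give
\[
(w'-w_h,z)_n=B(w'-w_h,Ez')=\zeta(w'-w_h,Ez')_n-\tau a_{t_n}(Ev,E\chi)+\tau a_{t_n}(Eu,E\psi),
\]
and each term on the right is $\lesssim e(w')e(z')$.
\end{proof}

The following lemma shows that a discrete function which is little damped by the scheme is close to a smooth function. Its proof uses negative norm estimates in the manner of \cite{BB}.

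\begin{lemma}\label{equiv}
For $w\in X$ we have
\[
\tn w^2\simeq\tau\|w\|^2+\|\mu_0(\tau A)w\|^2\simeq\tau\|w\|^2+\|Q^\perp w\|^2+\|\mu_0(\tau A_h)Qw\|^2 .
\]
In particular $\|Q^\perp w\|\lesssim\tn w$, and $Q$ and all bounded functions of $A$ are bounded in $\tn\cdot$.
\end{lemma}
\begin{proof}
For a bounded normal operator $F$ the spectral theorem gives
\[
\mathcal K(F,w):=\inf_{z\in X}\bigl(\|w-F^rz\|+\|z\|\bigr)\simeq\|\min(1,|F|^{-r})w\| .
\]
By elliptic regularity, $A^r$ has the domain $H^{r+1}\times H^r$ and $\|A^rz\|\simeq\|\jb D^rz\|$. Hence
$\mathcal K((\tau A)^{-1},w)\simeq\mathcal K((\tau\jb D)^{-1},w)$, which proves the first equivalence.

Now take $\zeta=\tau^{1/(2r)}$ in Lemma \ref{galerkin}. Both $G$ and $G_h$ are normal, and the second and third expressions of the lemma are equivalent to $\mathcal K(G,w)^2$ and $\mathcal K(G_h,w)^2$. It therefore suffices to show $\|G^r-G_h^r\|\lesssim1$. Since $\tn z\simeq\|\min(1,|G|^{-r})z\|$ and $|\tau A|\le|G|^{-1}$, we have $e(G^jz)+e(G^{*j}z)\lesssim\|z\|$ for $1\le j\le r$. Lemma \ref{galerkin} then gives
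\[
\|G^l(G-G_h)G^i\|\lesssim1\qquad\text{for }0\le i,l\le r-1 .
\]
We insert $G_h^l=G^l+(G_h^l-G^l)$ into $G^j-G_h^j=\sum_{i+l=j-1}G_h^l(G-G_h)G^i$, and obtain $\|G^j-G_h^j\|\lesssim1$ for $j\le r$ by induction. The last claims follow since $\tn\cdot\lesssim\|\cdot\|$.
\end{proof}

\begin{lemma}\label{symm}
For $w,z\in X$ we have $|(\mu^2w,z)_n-(\mu w,\mu z)_n|\lesssim\tau^{1/4}\tn w\,\tn z$.
\end{lemma}
\begin{proof}
Let $F$ be the convolution kernel of $1-\mu$ on $\R^d$. The Fourier transform of $yF(y)$ is $-\ii\nabla\mu$. It is supported in $\jb k\le1/\tau$ and satisfies $|\partial^l\nabla\mu(k)|\lesssim\tau\jb k^{-|l|}$. It is thus a sum of $O(\log\frac1\tau)$ dyadic pieces whose inverse transforms have $L^1$ norm $O(\tau)$. As $a$ is Lipschitz, the commutator $[a,\mu]$ has norm $\lesssim\int|y||F|\,dy\lesssim\tau^{3/4}$ on $L^2$. The difference to be estimated is $([a,\mu]\nabla\mu u,\nabla\chi)_\Omega$, and $\|z\|\lesssim\tau^{-1/2}\tn z$.
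\end{proof}

We can now compare $\Phi_n$ with the damped exact propagator
\[
\Psi_n:=(1-\mu^2)U_n,\qquad U_n:=e^{\tau A_n}.
\]
The point is that the same norm appears in both of the following estimates.

\begin{theorem}[Dissipation and accuracy]\label{kreiss}
For $2\le n\le N$ and $w,z\in X$ we have
\begin{align}
\|\Phi_nw\|_n^2&\le(1+C\tau)\|w\|_{n-1}^2-c\tn w^2,\label{diss}\\
|((\Phi_nQ_{n-1}-\Psi_n)w,z)_n|&\le C\tn w\,\tn z .\label{acc}
\end{align}
\end{theorem}
\begin{proof}
Let $\Phi_n^0:=R(\tau A_{n,h})Q_n$. By \eqref{pade},
\[
\|w\|_n^2-\|\Phi_n^0w\|_n^2\simeq\|Q_n^\perp w\|^2+\|\mu_0(\tau A_{n,h})Q_nw\|^2,
\]
and \eqref{diss} follows from Lemmas \ref{equiv} and \ref{slab}.

Call an operator $F$ admissible if $|(Fw,z)_n|\lesssim\tn w\,\tn z$. Operators of norm $O(\tau)$ are admissible, in particular $\Phi_n-\Phi_n^0$. For a fixed contour in the open right half plane around the poles of $R$ we have
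\[
\Phi_n^0-R(\tau A_n)=\frac1{2\pi\ii}\oint R(\zeta)\bigl[(\zeta-\tau A_n)^{-1}-(\zeta-\tau A_{n,h})^{-1}Q_n\bigr]\,d\zeta .
\]
On the contour, $G$ and $\tau A_nG$ are uniformly bounded functions of $A_n$. The integral is therefore admissible by Lemmas \ref{galerkin} and \ref{equiv}. So is $R(\tau A_n)-U_n$, by \eqref{pade} and Lemma \ref{equiv}. Hence $\Phi_n-U_n$ is admissible. It remains to consider
\[
\Phi_nQ_{n-1}-\Psi_n=(\Phi_n-U_n)Q_{n-1}+\mu^2U_n-U_nQ_{n-1}^\perp .
\]
The first two terms are admissible by Lemmas \ref{equiv} and \ref{symm}. For the third we apply Lemma \ref{equiv} to
\[
(U_nQ_{n-1}^\perp w,z)_n=(Q_{n-1}^\perp w,Q_{n-1}^\perp U_n^{-1}z)_{n-1}+O(\tau)\|w\|\|z\|.\qedhere
\]
\end{proof}

\section{Two-grid method}\label{sec3}

The method has two parameters, a damping strength $\beta\ge1$ and a ray spacing $\delta\in\{\frac12,\frac14,\dots\}$. Neither will depend on $\tau$ or on the meshes.

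The coarse grid lies in the phase space $\Omega\times\R^d$. Let $\Sigma_0:=[-1,1)^d$, and for $j\ge1$ let $\Sigma_j:=[-4^j,4^j)^d\setminus[-4^{j-1},4^{j-1})^d$. We cut $\Omega\times\Sigma_j$ into cells with sides $2\pi2^{-j}\delta$ in $x$ and $2^j\delta$ in $\xi$. All cells have the volume $V:=(2\pi\delta^2)^d$. A ray index $\alpha$ consists of a cell, whose \emph{generation} is $j$, and a sign in
\[
H(x,\xi,t):=\pm\bigl(1+\xi\cdot a(x,t)\xi\bigr)^{1/2}.
\]
The ray starts at the center $(x_\alpha^0,\xi_\alpha^0)$ of the cell and is given by Euler's method,
\begin{equation}\label{rays}
(x_\alpha^n,\xi_\alpha^n)=(x_\alpha^{n-1},\xi_\alpha^{n-1})+\tau\,(H_\xi,-H_x)(x_\alpha^{n-1},\xi_\alpha^{n-1},t_{n-1}).
\end{equation}

Let $g(\eta)$ be a multiple of $\exp(-1/(1-4|\eta|^2))$ for $|\eta|<\frac12$ and zero otherwise, with $\int g^2=1$. The wave packet at $(x,\xi)$ is
\[
\varphi_{x,\xi}(y):=(2\pi)^{-d}\int_{\R^d}\gamma(k,\xi)e^{\ii k\cdot(y-x)}\,dk,\qquad
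\gamma(k,\xi):=\jb k^{-d/4}g\Bigl(\frac{k-\xi}{\jb k^{1/2}}\Bigr).
\]
With $Y:=y-x$ and $Z:=D-\xi$ we also define the corrected packet
\[
\varphi^\sharp:=(H+\theta J)\varphi,\qquad J:=H_\xi\cdot Z+H_x\cdot Y,
\]
where $\theta=1$ on rays with $2^j\ge1/\delta$ and $\theta=0$ on the others. Functions on $\R^d$ are periodized whenever they are used on $\Omega$. The subscript $\alpha,n$ denotes evaluation at $(x_\alpha^n,\xi_\alpha^n,t_n)$. The restriction and prolongation operators are
\begin{equation}\label{transfer}
(\cR_nw)_\alpha:=(u,\varphi^\sharp_{\alpha,n})_\Omega+\ii(v,\varphi_{\alpha,n})_\Omega,\qquad
\cP_nc:=\frac V2\sum_\alpha c_\alpha\Bigl(\frac{\varphi_{\alpha,n}}{H_{\alpha,n}},\,-\ii\varphi_{\alpha,n}\Bigr),
\end{equation}
and $\cR$, $\cP$, $Q$ from now on denote the block diagonal operators with blocks $\cR_n$, $\cP_n$, $Q_n$. The coarse operator is
\begin{equation}\label{coarse}
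(\cB_c\bm c)_\alpha^n:=(1+\beta\nu_{\alpha,n}^2)\,c_\alpha^n-(1-\mu_{\alpha,n}^2)\,c_\alpha^{n-1}.
\end{equation}
It does not couple different rays. At low frequencies, where $\mu$ is negligible, it is the backward Euler scheme for $\partial_tc+\beta c$, the lowest order case of the model problem in \cite{GN1}.

With $\omega:=(1+\beta+\beta\tau)^{-1}$, one iteration for \eqref{system} is
\begin{equation}\label{iter}
\bm r:=\bm f-\cL\bm w,\qquad\bm z:=\cP(\cB_c^{-1}-\omega)\cR\bm r,\qquad\bm w\leftarrow\bm w+\omega\bm r+Q\bm z .
\end{equation}
The update $\omega\bm r$ is the damped block Jacobi smoother of \cite{GN1}, written for the end values. On a ray with $\tau\jb{\xi_\alpha^n}\ge1$ for all $n$ we have $\cB_c^{-1}=\omega$, so this ray does not contribute. By Lemma \ref{flow} below, only the $O(\delta^{-2d}\tau^{-d})$ rays with $4^j\lesssim1/\tau$ have to be computed. We keep the others for the analysis.

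\section{Wave packet analysis}\label{sec4}

We show first that \eqref{iter} nearly inverts the damped continuous problem, and then that this problem is a uniform preconditioner for \eqref{system}. Implied constants are independent of $\beta$ and $\delta$, and we write $\lambda:=\jb\xi$.

\begin{lemma}\label{flow}
On rays of generation $j$ we have $\jb{\xi_\alpha^n}\simeq4^j$. For either sign, $n$ steps of \eqref{rays} define a bijection of $\Omega\times\R^d$ with Jacobian $1+O(\tau)$. It maps the cell of $\alpha$ into the set where $|x-x_\alpha^n|\lesssim\delta2^{-j}$ and $|\xi-\xi_\alpha^n|\lesssim\delta2^j$.
\end{lemma}
\begin{proof}
Since $|H_x|\lesssim\jb\xi$, one step changes $\jb\xi$ by a factor $1+O(\tau)$. Where $\jb\xi\simeq4^j$, we use the variables $(x,4^{-j}\xi)$. In these variables the vector field is divergence free, and it is bounded and Lipschitz uniformly in $j$. One step is therefore invertible by the contraction principle, stretches lengths by at most $1+O(\tau)$, and has Jacobian $1+O(\tau^2)$ almost everywhere. A cell has diameter $O(\delta2^{-j})$ in these variables, and there are at most $T/\tau$ steps.
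\end{proof}

\begin{definition}[Size of a packet]
For a function $F$ on $\R^d$ we write $F=\cO(s)$ at $(x,\xi)$ if its Fourier transform is supported in $|k-\xi|\lesssim\lambda^{1/2}$ and
\[
|F(y)|\lesssim s\,\lambda^{d/4}(1+\lambda^{1/2}|y-x|)^{-d-1}.
\]
\end{definition}

On the support of $\gamma$ we have $\jb k\simeq\lambda$ and $|\partial_k^i\partial_\xi^l\gamma|\lesssim\lambda^{-d/4-(|i|+|l|)/2}$. The function $(\partial_k+\partial_\xi)\gamma$ obeys these bounds with an additional factor $\lambda^{-1}$, because this derivative acts only on $\jb k$. Integration by parts in $k$ therefore gives
\begin{equation}\label{calculus}
Y^iZ^l\varphi=\cO(\lambda^{(|l|-|i|)/2}),\qquad\partial_x\varphi=-\ii(\xi+Z)\varphi,\qquad\partial_\xi\varphi=\ii Y\varphi+\cO(\lambda^{-1}),
\end{equation}
even with decay of every order in $\lambda^{1/2}|y-x|$. For sequences we use the norm $\|c\|^2:=V\sum_\alpha|c_\alpha|^2$. At time level $n$, a function of $\xi$ acts on sequences by multiplication with its values at the points $\xi_\alpha^n$.

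\begin{lemma}\label{bessel}
Let $F_\alpha=\cO(1)$ at $(x_\alpha^n,\xi_\alpha^n)$, and let $W(\xi)=\jb\xi^i\nu(\xi)^l$ with $i,l\in\{0,1\}$. Then
\[
\bigl\|W\bigl((u,F_\alpha)_\Omega\bigr)_\alpha\bigr\|\lesssim\|W(D)u\|_{L^2},\qquad
\Bigl\|W(D)\,V\sum_\alpha c_\alpha F_\alpha\Bigr\|_{L^2}\lesssim\|Wc\| .
\]
\end{lemma}
\begin{proof}
For each sign the images of the cells are disjoint and have volume $\simeq V$. By Lemma \ref{flow}, a box with sides $2^{-j}$ in $x$ and $2^j$ in $\xi$ thus contains $O(1/V)$ ray points of generation $j$. For two such rays, $(F_\alpha,F_{\alpha'})_\Omega$ vanishes unless $|\xi_\alpha^n-\xi_{\alpha'}^n|\lesssim2^j$, and it is always $\lesssim(1+2^j\operatorname{dist}(x_\alpha^n,x_{\alpha'}^n))^{-d-1}$ in modulus. Hence $V\sum_{\alpha'}|(F_\alpha,F_{\alpha'})_\Omega|\lesssim1$, and Schur's test proves both estimates for one generation and $W=1$. The spectra of generation $j$ lie in a shell $\jb k\simeq4^j$, on which $W$ is constant up to a bounded factor. These shells have bounded overlap, so we can sum over $j$.
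\end{proof}

\subsection{Transfer operators}

Lemma \ref{bessel} shows that $\cR_n$ and $\cP_n$ are bounded and that $\tn{\cP_nc}\lesssim\|\nu c\|$. We need three further mapping properties.

\begin{lemma}\label{frame}
We have $\tn{\cP_n\cR_nw-w}\lesssim(\delta+\tau)\tn w$.
\end{lemma}
\begin{proof}
For a fixed sign and $l\in\{-1,0,1\}$ we define, at time $t_n$,
\[
S_l^\pm u:=V\sum_\alpha H_{\alpha,n}^l(u,\varphi_{\alpha,n})_\Omega\varphi_{\alpha,n},\qquad
T_l^\pm u:=\int_{\R^d}\int_\Omega H^l(u,\varphi_{x,\xi})_\Omega\varphi_{x,\xi}\,dx\,d\xi .
\]
If $u=\sum_k\hat u_ke^{\ii k\cdot y}$, then $(u,\varphi_{x,\xi})_\Omega=\sum_k\gamma(k,\xi)\hat u_ke^{\ii k\cdot x}$. Since $\int\gamma(k,\xi)^2d\xi=1$, it follows that $T_0^\pm=I$. Moreover $T_l^++T_l^-=0$ for $l=\pm1$.

We substitute the bijection of Lemma \ref{flow} in $T_l^\pm$ and parametrize all cells by the unit cube. Then $T_l^\pm$ is an average of sums like $S_l^\pm$, with factors $1+O(\tau)$ and with each ray point replaced by a point $(x,\xi)$ in the image of its cell. At such a point
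\[
H=(1+O(\delta))H_{\alpha,n},\qquad e^{\ii\xi_\alpha^n\cdot(x-x_\alpha^n)}\varphi_{x,\xi}=\varphi_{\alpha,n}+\cO(\delta),
\]
by the derivative bounds for $\gamma$. The phase factor cancels in each summand. Lemma \ref{bessel} yields
\[
\|\nu(S_l^\pm-T_l^\pm)u\|_{H^i}\lesssim(\delta+\tau)\|\nu u\|_{H^{i+l}}\qquad\text{whenever }i,\,i+l\in\{0,1\}.
\]
Finally, $J\varphi=\cO(\lambda^{1/2})$ and the choice of $\theta$ give $\varphi^\sharp=H(\varphi+\cO(\delta))$. Up to an error $O(\delta)\tn w$ we therefore have
\[
\cP_n\cR_nw=\frac12\sum_\pm\bigl(S_0^\pm u+\ii S_{-1}^\pm v,\ S_0^\pm v-\ii S_1^\pm u\bigr).
\]
With $T_l^\pm$ in place of $S_l^\pm$, the right hand side equals $w$.
\end{proof}

\begin{lemma}\label{comm}
We have $\|\nu^{-1}(\cR_n\mu^2-\mu^2\cR_n)w\|\lesssim\tau^{1/4}\tn w$.
\end{lemma}
\begin{proof}
From $|\partial^l\mu^2|\lesssim\mu^2\lambda^{-|l|}$ we get $(\mu(D)^2-\mu(\xi)^2)\varphi=\cO(\lambda^{-1/2}\mu(\xi)^2)$. The same holds for $\varphi^\sharp$ with an additional factor $\lambda$. Now $\lambda^{-1/2}\mu^2\lesssim\tau^{1/4}\nu^2$. This is clear for $\lambda\ge\tau^{-1/2}$, and otherwise $\lambda^{-1/2}\mu^2\lesssim\tau^2\lambda^{3/2}\le\tau^{5/4}$. We conclude with Lemma \ref{bessel}.
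\end{proof}

The next lemma says that the restriction of a wave is almost constant along each ray.

\begin{lemma}\label{invariant}
We have $\|(1-\mu^2)(\cR_nU_n-\cR_{n-1})w\|\lesssim\tau\delta^{-1}\|w\|$, where $\mu$ is taken at level $n$.
\end{lemma}
\begin{proof}
Only rays with $\lambda\lesssim1/\tau$ contribute. We interpolate such a ray linearly on $I_n$ and evaluate $H$, $J$, $\varphi$, $\varphi^\sharp$ at $(x(t),\xi(t),t)$. As $\tau\lambda\lesssim1$, the meaning of $\cO$ is the same at all these points. We have
\[
\dot x=H_\xi+O(\tau),\qquad\dot\xi=-H_x+O(\tau\lambda),\qquad\xi\cdot H_\xi=H-H^{-1},
\]
so that $\xi\cdot\dot x=H+O(1)$. From \eqref{calculus} we get
\begin{equation}\label{d1}
\dot\varphi=-\ii(H+J)\varphi+\cO(1).
\end{equation}
Differentiating Fourier transforms in the same way gives $\frac d{dt}(Z\varphi)=-\ii HZ\varphi+\cO(\lambda)$ and $\frac d{dt}(Y\varphi)=-\ii HY\varphi+\cO(1)$. The time derivatives of $H$, $H_x$ and $\lambda H_\xi$ along the ray are $O(\lambda)$. Hence $\frac d{dt}(J\varphi)=-\ii HJ\varphi+\cO(\lambda)$. Since $(1-\theta)J\varphi=\cO(\delta^{-1})$, we obtain with \eqref{d1}
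\begin{equation}\label{d2}
\varphi^\sharp-\ii\dot\varphi=\cO(\delta^{-1}),\qquad\dot\varphi^\sharp=-\ii(H^2+2HJ)\varphi+\cO(\lambda\delta^{-1}).
\end{equation}

As in \cite{Sm}, we now truncate the coefficient. Write $a$ for $a(\cdot,t_n)$. Let $a^{(j)}$ be its convolution, at scale $2^{-j}$, with a fixed even Schwartz function of integral one and spectrum in the unit ball. Then
\[
\|a-a^{(j)}\|_\infty\lesssim4^{-j},\qquad\|\nabla(a-a^{(j)})\|_\infty\lesssim2^{-j},\qquad\|\nabla^2a^{(j)}\|_\infty\lesssim1 .
\]
For a ray of generation $j$, the remainder $a^{(j)}(y)-a(x,t)-Y\cdot\nabla a(x,t)$ is thus $O(\lambda^{-1}+|Y|^2)$, and its spectrum lies in $|k|\le2^j$. Inserting $D=\xi+Z$ and using \eqref{calculus}, we find
\begin{equation}\label{d3}
\begin{aligned}
(1+D\cdot a^{(j)}D)\varphi&=\bigl(1+\xi\cdot a(x,t)\xi+2\xi\cdot a(x,t)Z+Y\cdot\nabla_x(\xi\cdot a(x,t)\xi)\bigr)\varphi+\cO(\lambda)\\
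&=(H^2+2HJ)\varphi+\cO(\lambda).
\end{aligned}
\end{equation}

Let $(u,v)(t):=e^{(t-t_{n-1})A_n}w$. By \eqref{d2} and \eqref{d3},
\begin{align*}
\frac d{dt}\bigl[(u,\varphi^\sharp)_\Omega+\ii(v,\varphi)_\Omega\bigr]
&=(v,\varphi^\sharp-\ii\dot\varphi)_\Omega+(u,\dot\varphi^\sharp)_\Omega-\ii a_{t_n}(u,\varphi)\\
&=(v,\cO(\delta^{-1}))_\Omega+(u,\cO(\lambda\delta^{-1}))_\Omega-\ii((a-a^{(j)})\nabla u,\nabla\varphi)_\Omega .
\end{align*}
By Lemma \ref{bessel}, the first two terms form a sequence of norm $\lesssim\delta^{-1}\|w\|$. The squared norm of the third is
\[
\lesssim\sum_j16^j\|\Pi_j((a-a^{(j)})\nabla u)\|_{L^2}^2,
\]
where $\Pi_j$ is the Fourier projection onto $C^{-1}4^j\le\jb k\le C4^j$ for a suitable $C$. Define $\Pi_j'$ in the same way with $2C$, and fix $j_0$ with $2^{j_0}>2C$. For $j\ge j_0$, both $\Pi_ja^{(j)}(I-\Pi_j')$ and $\Pi_ja^{(2j-j_0)}(I-\Pi_j')$ vanish. On $(I-\Pi_j')\nabla u$ we may therefore replace $a^{(j)}$ by $a^{(2j-j_0)}$, which gives
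\[
\|\Pi_j((a-a^{(j)})\nabla u)\|_{L^2}\lesssim4^{-j}\|\Pi_j'\nabla u\|_{L^2}+16^{-j}\|\nabla u\|_{L^2}.
\]
For $j<j_0$ this is trivial. The sum is thus $\lesssim\|w\|^2$, and integration over $I_n$ finishes the proof.
\end{proof}

\subsection{Two-grid analysis}

The damped continuous problem has the operator
\[
(\cB\bm y)_n:=(1+\beta\nu^2)y_n-\Psi_ny_{n-1},\qquad\bm y\in\mathcal X:=X^N .
\]
It is invertible, being block triangular with invertible diagonal. The update in \eqref{iter} equals $Q\cC\bm r$ with
\[
\cC:=\omega I+\cP(\cB_c^{-1}-\omega)\cR .
\]
We introduce a weight $\kappa:=e^{-\sigma\tau}$ with $0<\sigma\tau\le\frac14$, which is used only in the analysis. In this subsection the $n$th component of every space-time vector is multiplied by $\kappa^n$. This multiplies the subdiagonal blocks of $\cL$, $\cB$ and $\cB_c$ by $\kappa$ and changes nothing else. Inner products and squared norms of space-time vectors are sums over $n$, with $(\cdot,\cdot)_n$ used at level $n$.

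\begin{lemma}\label{parametrix}
For $\bm y\in\mathcal X$ we have
\[
\tn{\cC\cB\bm y-\bm y}\lesssim\eta\,\tn{\bm y},\qquad\eta:=\delta+\beta\tau^{1/4}+\delta^{-1}\sigma^{-1/2}.
\]
\end{lemma}
\begin{proof}
We use the identity
\[
\cC\cB-I=(I-\cP\cR)(\omega\cB-I)+\cP\cB_c^{-1}(\cR\cB-\cB_c\cR).
\]
By Lemma \ref{equiv}, $\omega\cB$ is uniformly bounded in $\tn\cdot$, so Lemma \ref{frame} bounds the first term. For the second we write $(\cR\cB-\cB_c\cR)\bm y=\bm g_1+\bm g_2$ with
\[
g_1^n=(\cR_n\mu^2-\mu^2\cR_n)(\beta y_n+\kappa U_ny_{n-1}),\qquad
g_2^n=-\kappa(1-\mu^2)(\cR_nU_n-\cR_{n-1})y_{n-1}.
\]
Lemmas \ref{comm} and \ref{invariant} give $\|\nu^{-1}\bm g_1\|\lesssim\beta\tau^{1/4}\tn{\bm y}$ and $\|\bm g_2\|\lesssim\tau^{1/2}\delta^{-1}\tn{\bm y}$. If $\cB_c\bm c=\bm g_1+\bm g_2$, then
\[
\beta\|\nu\bm c\|^2+(1-\kappa)\|\bm c\|^2\le\Re(\cB_c\bm c,\bm c)\le\|\nu^{-1}\bm g_1\|\|\nu\bm c\|+\|\bm g_2\|\|\bm c\| .
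\]
Since $1-\kappa\ge\sigma\tau/2$, we obtain
\[
\tn{\cP\bm c}\lesssim\|\nu\bm c\|\lesssim\|\nu^{-1}\bm g_1\|+(\sigma\tau)^{-1/2}\|\bm g_2\|\lesssim\eta\tn{\bm y}.\qedhere
\]
\end{proof}

\begin{definition}[Error norm]
Let $s$ be the inner product on $\mathcal X$ with $s(\bm y):=s(\bm y,\bm y)=\beta\tn{\bm y}^2+\|Q^\perp\bm y\|^2$. For $\bm e\in\mathcal X_h$ we set
\[
\|\bm e\|_*^2:=\min\{s(\hat{\bm e}):\hat{\bm e}\in\mathcal X,\ Q\hat{\bm e}=\bm e\}.
\]
\end{definition}

As $Q$ is bounded in $\tn\cdot$, we have
\begin{equation}\label{star}
c\beta\tn{\bm e}^2\le\|\bm e\|_*^2\le\beta\tn{\bm e}^2 .
\end{equation}
We first study the iteration with $\cB^{-1}$ in place of $\cC$.

\begin{lemma}\label{ideal}
There are constants $c_0\in(0,1]$, $\beta_0$ and $\sigma_0$ with the following property. Let $\beta\ge\beta_0$, $\sigma\ge\sigma_0$ and $\beta\tau^{1/4}\le1$. For $\bm e\in\mathcal X_h$ put $\bm y:=\cB^{-1}\cL\bm e$ and $\bm e':=\bm e-Q\bm y$. Then
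\[
\Bigl(1+\frac{c_0}\beta\Bigr)\|\bm e'\|_*^2+\frac\beta2\tn{\bm y}^2\le\|\bm e\|_*^2 .
\]
\end{lemma}
\begin{proof}
Young's inequality gives $2\Re(\cL\bm e,\bm e)\ge\sum_n(\|e_n\|_n^2-\kappa^2\|\Phi_ne_{n-1}\|_n^2)$. We apply \eqref{diss} and choose $\sigma_0$ such that $\kappa^2(1+C\tau)\le1$. Since $\kappa^2\ge\frac12$ and $\|e_N\|\gtrsim\tn{e_N}$, we obtain
\begin{equation}\label{coercive}
\Re(\cL\bm e,\bm e)\ge c_0\tn{\bm e}^2\qquad\text{for all }\bm e\in\mathcal X_h .
\end{equation}
Next, the $n$th component of $(\cB-\cL Q-Q^\perp)\bm y$ is $\beta\nu^2y_n+\kappa(\Phi_nQ_{n-1}-\Psi_n)y_{n-1}$. By \eqref{acc}, Lemma \ref{symm} and $\beta\tau^{1/4}\le1$, we have for all $\bm v\in\mathcal X$
\begin{equation}\label{split}
(\cB\bm y,\bm v)=(\cL Q\bm y,\bm v)+s(\bm y,\bm v)+\mathcal E(\bm y,\bm v),\qquad|\mathcal E(\bm y,\bm v)|\le C_0\tn{\bm y}\,\tn{\bm v}.
\end{equation}
Here $c_0\le1\le C_0$ do not depend on $\beta$ or $\sigma$. We set $\beta_0:=2C_0^2/c_0$.

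Let $\hat{\bm e}$ be the minimizer defining $\|\bm e\|_*$, and put $\bm v:=\hat{\bm e}-\bm y$, so that $Q\bm v=\bm e'$. Since $\cB\bm y=\cL\bm e$ and $\cL\bm e'\in\mathcal X_h$, equation \eqref{split} becomes
\[
(\cL\bm e',\bm e')=s(\bm y,\bm v)+\mathcal E(\bm y,\bm v).
\]
We have $2\Re s(\bm y,\bm v)=\|\bm e\|_*^2-s(\bm v)-s(\bm y)$ and
\[
2|\mathcal E(\bm y,\bm v)|\le\frac12s(\bm y)+\frac{2C_0^2}{\beta^2}s(\bm v)\le\frac12s(\bm y)+\frac{c_0}\beta s(\bm v).
\]
Together with \eqref{coercive} this gives
\[
\Bigl(1-\frac{c_0}\beta\Bigr)s(\bm v)+2c_0\tn{\bm e'}^2+\frac12s(\bm y)\le\|\bm e\|_*^2 .
\]
The claim follows, because both $s(\bm v)$ and $\beta\tn{\bm e'}^2$ are at least $\|\bm e'\|_*^2$.
\end{proof}

We now have all ingredients for the convergence result.

\begin{theorem}[Uniform convergence]\label{main}
Let $\beta\ge\beta_0$ and let $\delta$ be sufficiently small, depending on $\beta$. Then there are $\sigma,\tau_0,C_1>0$ such that for all $\tau\le\tau_0$ and all spaces satisfying \eqref{approx}, the errors $\bm e^m$ of the iteration \eqref{iter} satisfy
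\[
\|\bm e^{m+1}\|_*\le\varrho\,\|\bm e^m\|_*,\qquad\varrho:=1-\frac{c_0}{8\beta}.
\]
In the energy norm without weights,
\[
\max_n\|e_n^m\|\le C_1\tau^{-1}\varrho^m\max_n\|e_n^0\| .
\]
Both estimates remain true if each update is perturbed by an element of $\mathcal X_h$ of norm $O(\tau)(\|\bm r\|+\|\bm z\|)$.
\end{theorem}
\begin{proof}
Let $\bm e=\bm e^m$, with $\bm y$ and $\bm e'$ as in Lemma \ref{ideal}. Then $\bm r=\cL\bm e=\cB\bm y$, and so
\[
\bm e^{m+1}=\bm e'-Q(\cC\cB\bm y-\bm y).
\]
Lemma \ref{ideal} gives $\|\bm e'\|_*\le(1-\frac{c_0}{4\beta})\|\bm e\|_*$. By \eqref{star} and Lemmas \ref{parametrix} and \ref{ideal}, the second term has $*$-norm $\lesssim\beta^{1/2}\eta\tn{\bm y}\lesssim\eta\|\bm e\|_*$. We choose first $\delta$ small, then $\sigma\ge\sigma_0$ large, and then $\tau_0$ small, such that $\eta\le1$ and this term is at most $\frac{c_0}{16\beta}\|\bm e\|_*$.

For the perturbation we note that $\bm z=\cC\cB\bm y-\omega\bm r$. Hence
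\[
\|\bm r\|+\|\bm z\|\lesssim\tau^{-1/2}(\tn{\bm e}+\tn{\bm y})\lesssim(\beta\tau)^{-1/2}\|\bm e\|_* .
\]
The perturbation thus has $*$-norm $O(\tau^{1/2})\|\bm e\|_*$, which is at most $\frac{c_0}{16\beta}\|\bm e\|_*$ after decreasing $\tau_0$. The energy estimate follows from \eqref{star}, $\tau^{1/2}\|\cdot\|\le\tn\cdot\lesssim\|\cdot\|$, $\kappa^N=e^{-\sigma T}$ and $N=T/\tau$.
\end{proof}

\section{Parallel complexity}\label{sec5}

We count arithmetic operations and evaluations of elementary functions, $\rho$, $a$ and $\nabla a$ at unit cost. The \emph{work} is their total number, and the \emph{depth} is the parallel time. The input consists of the meshes and the assembled system \eqref{dg}. We use two published tools.

The first is the nonuniform fast Fourier transform \cite{DR}. It evaluates a trigonometric polynomial with frequencies in a cube of $M$ lattice points at $P$ arbitrary points, or applies the adjoint map. For an error $\epsilon$ relative to the $\ell^1$ norm of the input, the work is $(M+P)\log^{O(1)}((M+P)/\epsilon)$. It consists of a scaling, an FFT and a local convolution, so its depth is polylogarithmic.

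The second is the solver of Peng and Spielman \cite[Theorem 1.2]{PS} for symmetric positive definite, diagonally dominant matrices with nonpositive off-diagonal entries. Let such a matrix have $M$ nonzero entries and condition number $\mathsf k$. After a setup that succeeds with probability at least $\frac12$, any system with this matrix is solved to relative accuracy $\epsilon$. The setup and each solve have depth $\log^{O(1)}(M\mathsf k/\epsilon)$ and work $M$ times such a factor.

\begin{theorem}[Work and depth]\label{cost}
Let the $S_n$ be Lagrange spaces of fixed degree on shape regular simplicial meshes satisfying \eqref{mesh}, with smallest element diameter $h_{\min}$. Let $\tau\le\tau_0$ and $0<\varepsilon<\frac12$, and put
\[
\mathcal N:=\sum_{n=1}^N\dim S_n,\qquad\Lambda:=\log\frac{\mathcal N}{\varepsilon h_{\min}} .
\]
Then an approximation $\tilde w$ of the solution $w$ of \eqref{dg} with
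\[
\sup_{0<t<T}\|\tilde w(t)-w(t)\|\le\varepsilon\sup_{0<t<T}\|w(t)\|
\]
can be computed with work $\mathcal N\Lambda^{O(1)}$ and depth $\Lambda^{O(1)}$. The computation succeeds with probability at least $\frac12$; its only random part is the setup of the spatial solver.
\end{theorem}
\begin{proof}
We fix $\beta$ and $\delta$ as in Theorem \ref{main} and start from zero, so that $O(\Lambda)$ iterations suffice. Since $\mathcal N\gtrsim\tau^{-d-1}$, we may spend $\tau^{-d}\Lambda^{O(1)}$ operations on each time level. All factors in the formula for $\bm z$ have norm $\tau^{-O(1)}$, and they depend on the computed ray points with Lipschitz constants $\tau^{-O(1)}$. By the last part of Theorem \ref{main}, it therefore suffices to compute the rays and these factors to accuracy $\tau^C$ for a fixed $C$, and $Q$ to accuracy $O(\tau)$. We go through the operations.

\emph{Spatial solves.} Let $v_i$ be the nodal values of $v\in S_n$, and let $\ell\in\{1,\tau\}$. Scaling on each element $K$ gives, as in \cite{BHV},
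\[
\|v\|_{L^2}^2+\ell^2\|\nabla v\|_{L^2}^2\simeq\sum_K\Bigl(h_K^d\sum_{i\in K}|v_i|^2+\ell^2h_K^{d-2}\sum_{i,i'\in K}|v_i-v_{i'}|^2\Bigr).
\]
We collect the $2N$ matrices on the right in one block diagonal matrix, whose condition number is $e^{O(\Lambda)}$, and apply \cite{PS} to it. This inverts the Riesz map of a norm equivalent to $\|\cdot\|_{I_n}$. By Lemma \ref{slab}, Richardson's iteration for the normal equations of \eqref{dg} in this norm converges at a fixed rate. The coupling matrices have $O(\mathcal N)$ entries in total, since an element meets only boundedly many larger elements of the other mesh.

All $N$ local problems are thus solved simultaneously, to accuracy $e^{-C\Lambda}$ for any fixed $C$, within the stated bounds. This provides $\bm f$, the residuals, and at the end the polynomials on the intervals $I_n$. Errors in these solves are amplified by at most $e^{O(\Lambda)}$ and are negligible for large $C$.

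\emph{Rays and coarse problem.} We split $[0,T]$ into $O(1)$ short windows. On each window the summed form of \eqref{rays} is a contraction, in the variables of Lemma \ref{flow}, on paths whose frequency stays within $\jb\xi/2$ of its starting value $\xi$. We need $O(\log\frac1\tau)$ Picard iterations, each of which is a prefix sum. The scalar recurrences \eqref{coarse} are solved by cyclic reduction. A prefix sum or a cyclic reduction takes work $O(N)$ and depth $O(\log N)$ per ray.

\emph{Fourier coefficients and rays.} The entries of $\cR_nw$ are combinations of sums
\[
\sum_k\Gamma(k,\xi_\alpha^n)\,\hat u_k\,e^{\ii k\cdot x_\alpha^n}
\]
and the same sums for $v$, where $\Gamma$ is $\gamma$ or a component of $(k-\xi)\gamma$ or $\partial_k\gamma$. The operator $\cP_n$ uses the adjoint sums. Only frequencies $|k|\lesssim1/\tau$ occur. The window satisfies the Gevrey bounds $|\partial^lg|\le C^{|l|+1}(l!)^2$. Hence, on a cube of side $c2^j/L$ with $\jb\xi\simeq4^j$, tensor Chebyshev interpolation of degree $L$ in $\xi$ approximates $\Gamma$ with error $\tau^{-O(1)}2^{-L}$. We take $L=O(\log\frac1\tau)$ and sort the rays of generation $j$ into $O(L^d2^{jd})$ such cubes. For each cube and each of its $(L+1)^d$ nodes we perform one nonuniform transform with $O(2^{jd})$ frequencies, evaluated at the rays in the cube. Summing over $4^j\lesssim1/\tau$ gives work $\tau^{-d}\Lambda^{O(1)}$ per time level. All these transforms are independent.

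\emph{Finite elements and Fourier coefficients.} As $h\lesssim\tau$, on each element the functions $e^{\ii k\cdot y}$ with $|k|\lesssim1/\tau$ agree to accuracy $\tau^C$ with polynomials of degree $O(\log\frac1\tau)$. A positive quadrature rule with $\Lambda^{O(1)}$ points per element and a nonuniform transform thus yield the required Fourier coefficients of a finite element function. In the same way we obtain the integrals of a trigonometric polynomial and its gradient against the basis functions and their gradients on each element. To apply $Q_n$, we replace $a(\cdot,t_n)$ on each element by one of its values. This changes the inner product, and hence $Q_n$, by $O(\tau)$. What remains is one spatial solve as above and one mass matrix solve, which is well conditioned after diagonal scaling.
\end{proof}

\begin{remark}
Theorem \ref{cost} also holds on $(0,\pi)^d$ with homogeneous Dirichlet or Neumann conditions, provided the reflected coefficient has the assumed regularity. This is the case if $a$ is a constant multiple of the identity near the boundary. Indeed, after reflecting the meshes and the data, the discrete solution is the restriction of an odd or even periodic one.
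\end{remark}

\section{Conclusions}\label{sec6}

We have shown that DG time stepping for the wave equation can be parallelized over all time steps with only a polylogarithmic increase in work, on meshes without any structure. The smoother is the one introduced for parabolic problems in \cite{GN1}. The coarse level follows the rays of the continuous equation, and the dissipation of the time stepping scheme absorbs the difference between the discrete and the continuous propagation.

The result is asymptotic. The constants depend on $T$ and $p$, we have not optimized them, and we have not tested the method numerically. Curved boundaries and material interfaces would require a replacement for Lemma \ref{invariant} that accounts for glancing rays and diffraction. Energy conserving time integrators do not satisfy \eqref{diss}, and degrees $q\le p$ with $h\simeq\tau$ do not satisfy \eqref{approx}. These cases are not covered by our analysis.

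\end{document}
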